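\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Hy}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Par}{\mathcal P}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\algvol}{\operatorname{algvol}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\simvol}{\|M,\partial M\|}

\begin{document}
\title{An elementary proof of the uniqueness of efficient fundamental cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuessner proved that, on a finite-volume hyperbolic manifold of dimension $\ge3$ which is not Gieseking-like, every limit of fundamental cycles approximating the simplicial volume is a multiple of the smearing cycle. We give a short, self-contained proof of this theorem, in the sharper form due to Frigerio, Grammatica and Martelli. A lattice point count and Vitali's covering lemma take the place of the classification of measures invariant under unipotent groups. We also recover Kuessner's applications to glueing along geodesic boundaries and to the foliated Gromov norm.
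\end{abstract}

\section{Introduction}

The simplicial volume $\simvol$ of a compact oriented $n$-manifold $M$ is the infimum of the $l^1$-norms of the real singular chains representing $[M,\partial M]$. Suppose that the interior $M^\circ=\Gamma\backslash\Hy^n$ is hyperbolic of finite volume, and let $V_n$ be the volume of a regular ideal $n$-simplex. The Gromov--Thurston theorem (\cite{Gr}, \cite{Th}; see also \cite{FM} for cusps) says that
$$\simvol=\Vol(M)/V_n .$$
The upper bound is obtained by smearing. Ordered regular ideal simplices in $M^\circ$ are parametrised by $\Gamma\backslash\Isom(\Hy^n)$. Let $\Haar$ be the Haar measure of total mass $\Vol(M)$ on $\Gamma\backslash\Isom^+(\Hy^n)$, and let $r^*\Haar$ be its right translate by an orientation-reversing isometry. The smearing cycle is the signed measure $\frac1{2V_n}(\Haar-r^*\Haar)$.

An \emph{efficient fundamental cycle} is a limit of straightened fundamental cycles whose norms tend to $\simvol$ (definition \ref{eff}). For closed manifolds of dimension $\ge3$, Jungreis \cite{J} showed that the smearing cycle is the only one. Kuessner \cite[theorem 4.5]{K} extended this, up to a constant factor, to cusped manifolds which are not \emph{Gieseking-like}. That term means that $n=3$ and that all points of $\mathbb Q(\omega)\cup\{\infty\}$, $\omega=e^{i\pi/3}$, are parabolic fixed points of some conjugate of $\Gamma$. Building on \cite{K}, Frigerio, Grammatica and Martelli \cite{FGM} determined the factor and narrowed the exceptions to the commensurability class of $PGL_2(\Z[\omega])$, which is that of the Gieseking manifold. They also showed that uniqueness does fail in this class. We reprove the uniqueness theorem with both improvements.

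\medskip\noindent{\bf Theorem \ref{main}} (short form). {\em Let $n\ge3$. If $n=3$, assume that no conjugate of $\Gamma$ is commensurable with $PGL_2(\Z[\omega])$; this holds if $M$ is not Gieseking-like. Then every efficient fundamental cycle of $M$ equals $\frac1{2V_n}(\Haar-r^*\Haar)$.}

\medskip
As in \cite{J} and \cite{K}, one first shows that an efficient cycle is invariant, up to sign, under reflecting simplices in their faces. The difficulty lies in dimension 3, where these reflections generate a discrete group. At this point \cite{K} invokes Dani's classification of horospherically invariant measures \cite{D}, transfers it to a lattice $T$ in the horospherical group, and takes ergodic decompositions. There are short proofs of theorems of Dani's type, by Coud\`ene \cite{Co} and Schapira \cite{Sc}. They work with averages along orbits, combining an equicontinuity estimate with ergodic theorems or mixing.

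We count instead. A tetrahedron with a vertex within $e^{-s}$ of a boundary point $\xi$ has about $e^{2s}$ translates under $T$ which pass near the point at time $s$ on the ray to $\xi$. Since the total mass is finite, such tetrahedra have mass $O(e^{-2s})$ whenever that point lies over the thick part. So away from the parabolic points the vertex has an absolutely continuous distribution, and two averagings then identify the measure. No ergodic theorem, ergodic decomposition or mixing is used.

The passage to the limit is also shorter. A single identity shows that no mass is lost and that the limit lives on regular ideal simplices. It makes unnecessary the intersection numbers of \cite{K}, as well as the results of \cite{FFM} on incentres and almost maximal simplices which are used in \cite{FGM}.

\medskip\noindent{\bf Glueing along boundaries.} Theorem \ref{glue} recovers the strict inequality
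$$\|M_1\cup_fM_2,\partial(M_1\cup_fM_2)\|<\|M_1,\partial M_1\|+\|M_2,\partial M_2\|$$
for possibly cusped hyperbolic manifolds of dimension $\ge3$, glued by an isometry $f$ of their compact geodesic boundaries.

\medskip\noindent{\bf Foliated Gromov norm.} Theorem \ref{lam} recovers the inequality $\simvol<\simvol_\F$ for asymptotically separated laminations, due to Calegari \cite{Ca} in the closed case and to Kuessner in the cusped case.

\medskip
Section 2 contains two volume estimates, and section 3 derives the reflection invariance. Section 4 contains the count and the proof of theorem \ref{main}. Sections 5 to 7 give the applications. Apart from textbook hyperbolic geometry and measure theory, we quote only the Gromov--Thurston theorem and the theorem on simplices of maximal volume. As in \cite{K}, manifolds are taken to be connected and oriented. Throughout, $n\ge3$ and $G=\Isom^+(\Hy^n)$.

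\section{Preliminaries}

\subsection{Volume of straight simplices}

Let $\Omega_i$ be the space of $(i+1)$-tuples of distinct points of $\overline{\Hy^n}$. We identify a tuple with the ordered geodesic simplex which it spans. For $\sigma\in\Omega_n$, let $\algvol(\sigma)$ be its volume, signed by its orientation. By the theorem of Milnor and Haagerup--Munkholm \cite{HM}, $|\algvol(\sigma)|\le V_n$, with equality exactly when $\sigma$ is regular and ideal.

\begin{lem}\label{vol}
(i) The function $\algvol$ is continuous on $\Omega_n$.

(ii) There is $\rho>0$ such that, in every $\sigma\in\Omega_n$, the points which are not centres of closed $\rho$-balls contained in $\sigma$ form a set of volume at most $V_n/2$.
\end{lem}

\begin{proof}
(i) In the Klein model, with barycentric coordinates $t_i$,
$$\algvol(p_0,\dots,p_n)=\det(p_1-p_0,\dots,p_n-p_0)\int_{\Delta^n}\Big(1-\Big|\sum t_ip_i\Big|^2\Big)^{-\frac{n+1}2}dt .$$
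If $|p_i-p_j|\ge\delta$ for all $i\ne j$, then
$$1-\Big|\sum t_ip_i\Big|^2\ge\sum_{i<j}t_it_j|p_i-p_j|^2\ge\frac{\delta^2}{n+1}(1-\max t_i).$$
Since $\frac{n+1}2<n$, the function $(1-\max t_i)^{-(n+1)/2}$ is integrable, and dominated convergence applies.

(ii) Each such point lies on an inward normal segment of length $\rho$ issuing from a facet. So the set has volume at most $(n+1)V_{n-1}\int_0^\rho\cosh^{n-1}t\,dt$.
\end{proof}

\subsection{Chains as measures}

The group $\Gamma$ acts properly on triples of distinct points of $\overline{\Hy^n}$. Hence $SS_i=\Gamma\backslash\Omega_i$ is locally compact and metrizable for $i\ge2$.

Straightening replaces a singular simplex in $M^\circ$ by the barycentrically parametrised geodesic simplex whose lift has the same vertices. Alternation replaces it by the signed average of its reorderings. Both are chain maps which do not increase norms, and both are chain homotopic to the identity within the convex hull of each lifted simplex. Alternation kills straight simplices whose lifts have a repeated vertex. Thus an alternating straight $i$-chain $c$ is a finitely supported signed measure on $SS_i$, of total variation $\|c\|$.

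We fix disjoint horospherical neighbourhoods of the cusps, and let $M_0$ be the compact closure of their complement. They lift to disjoint horoballs, centred at the countable set $\Par$ of parabolic fixed points. A geodesic ray ending in $\Par$ projects to a ray which leaves every compact set. Any other ray cannot remain in one horoball, so it lies over $M_0$ at arbitrarily large times.

\section{Passage to the limit}

\subsection{Efficient fundamental cycles}

\begin{df}\label{eff}
A sequence of alternating straight $n$-chains $c_k$ is \emph{minimizing} if $\limsup\|c_k\|\le\Vol(M)/V_n$ and if, for each compact $K\subset M^\circ$ and all large $k$, the chain $c_k$ is a relative cycle representing the fundamental class in $H_n(M^\circ,M^\circ-K)$. An \emph{efficient fundamental cycle} is a weak-$*$ limit $\mu$ of a minimizing sequence, as measures on $SS_n$.
\end{df}

This includes the limits considered in \cite[definition 3.1]{K}, which arise as follows. Take relative fundamental cycles $z_k$ of $(M,\partial M)$ with $\|z_k\|\to\simvol$. Push $z_k$ into $M^\circ$ along a collar of $\partial M$ which lies deeper and deeper in the cusps as $k\to\infty$. Then straighten and alternate. Horoballs are convex, so the resulting sequence is minimizing. We call it the sequence \emph{associated} with $(z_k)$.

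Every minimizing sequence is bounded, and so has a convergent subsequence. An open set which contains no simplex of any $c_k$ is a null set for the limit.

The next lemma is due to \cite{K} and, as regards the mass, to \cite{FGM}. The idea of obtaining compactness from an inscribed ball is taken from \cite{FGM}.

\begin{lem}\label{mass}
Let $\mu=\mu^+-\mu^-$ be the limit of a minimizing sequence $c_k$. Along a subsequence, $c_k(f)\to\mu(f)$ for all bounded continuous $f$. Moreover $\|\mu\|=\Vol(M)/V_n$, and $\mu^+$ and $\mu^-$ are concentrated on the positively and the negatively oriented regular ideal simplices, respectively.
\end{lem}

\begin{proof}
Let $\chi:M^\circ\to[0,1]$ be smooth with compact support. Put $\epsilon=\int(1-\chi)\,d\mathrm{vol}$, which we can make as small as we like. For a straight simplex $\sigma$, the number $w(\sigma)=\int_\sigma\chi\,d\mathrm{vol}$ lies between $0$ and $\algvol(\sigma)$. Write $c_k=\sum a_j\sigma_j$. For large $k$, Stokes' theorem gives $\sum a_jw(\sigma_j)=\Vol(M)-\epsilon$, that is,
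\begin{equation}\label{defect}
\sum|a_j|\big(V_n-\sgn(a_j)\,w(\sigma_j)\big)=V_n\|c_k\|-\Vol(M)+\epsilon .
\end{equation}
All terms on the left are nonnegative. As $\epsilon$ is arbitrary, $V_n\|c_k\|\to\Vol(M)$, and so both sides tend to $\epsilon$.

Let $K\subset\Hy^n$ be a compact set projecting onto $\supp\chi$. The tuples whose convex hull contains a closed $\rho$-ball centred in $K$ form a closed subset of $(\overline{\Hy^n})^{n+1}$, as is clear in the Klein model. None of them has a repeated vertex, so they project to a compact set $C\subset SS_n$. Outside $C$ we have $|w|\le V_n/2$ by lemma \ref{vol}(ii). Hence \eqref{defect} gives
$$\limsup|c_k|(SS_n-C)\le2\epsilon/V_n .$$
The measures $|c_k|$ are therefore tight. Along a subsequence, the positive and negative parts $c_k^\pm$ converge against all bounded continuous functions to measures $\lambda^\pm$. These satisfy $\mu=\lambda^+-\lambda^-$ and $\|\lambda^+\|+\|\lambda^-\|=\Vol(M)/V_n$.

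For either sign, $0\le V_n\mp\algvol\le2(V_n\mp w)$. So \eqref{defect} and lemma \ref{vol}(i) give $\int(V_n\mp\algvol)\,d\lambda^\pm\le2\epsilon$. As $\epsilon$ is arbitrary, $\lambda^\pm$ is concentrated on $\{\algvol=\pm V_n\}$. These two sets are disjoint, whence $\lambda^\pm=\mu^\pm$.
\end{proof}

\subsection{Invariance under reflections}

Fix a positively oriented regular ideal simplex $\Delta_0=(v_0,\dots,v_n)$. Let $r_i$ be the reflection in the facet opposite to $v_i$, let $R$ be the group generated by the $r_i$, and put $R^+=R\cap G$. We identify an isometry $g$ with the simplex $g\Delta_0$. Then $\mu^+$ is a measure on $X=\Gamma\backslash G$, and right multiplication by $r_i$ reflects each simplex in its $i$-th facet. We write $\nu g$ for the image of a measure $\nu$ under right multiplication by $g$.

\begin{lem}[cf.\ \cite{J}, \cite{K}]\label{refl}
An efficient fundamental cycle satisfies $\mu^-=\mu^+r_i$ for all $i$. In particular, $\mu^+$ is $R^+$-invariant and has mass $\Vol(M)/2V_n$.
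\end{lem}

\begin{proof}
Let $d_i:SS_n\to SS_{n-1}$ forget the $i$-th vertex. Since $c_k$ is alternating, $\partial c_k=(-1)^i(n+1)(d_i)_*c_k$. Let $\phi\in C_c(SS_{n-1})$. All simplices in $\supp\phi$ meet one compact subset of $M^\circ$, because in the Klein model the Euclidean midpoint of an edge is a point of $\Hy^n$ depending continuously on the vertices. So $c_k(\phi\circ d_i)=0$ for large $k$. Lemma \ref{mass} yields $(d_i)_*\mu=0$, and therefore
$$(d_i)_*\mu^+=(d_i)_*\mu^-=(d_i)_*(\mu^-r_i).$$
Both $\mu^+$ and $\mu^-r_i$ are measures on $X$. The continuous map $d_i$ is injective on $X$, since an element of $G$ fixing the $n\ge3$ ideal vertices of a facet is trivial. So the two measures agree on compact sets, and are equal.
\end{proof}

\section{Classification of efficient fundamental cycles}

Dimensions $n\ge4$ are settled by the following known fact.

\begin{lem}\label{dense}
If $n\ge4$, then $R^+$ is dense in $G$.
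\end{lem}

\begin{proof}
The dihedral angle $\theta$ of $\Delta_0$ is that of a regular Euclidean $(n-1)$-simplex, so $2\cos\theta=2/(n-1)$. This is not an algebraic integer, so $\theta/\pi$ is irrational. Hence the closure of $\langle r_ir_j\rangle$ consists of all rotations about the corresponding face of codimension 2. In the hyperboloid model, the normals $e_i$ of the facets form a basis of $\mathbb R^{n,1}$. The rotation groups are generated by the elements $e_i\wedge e_j$, and these span $\Lambda^2\mathbb R^{n,1}=\mathfrak{so}(n,1)$.
\end{proof}

\subsection{Measures invariant under a lattice of translations}

Now let $n=3$ and $G=PSL_2(\C)$, and let $\Delta_0$ have the vertices $\infty,0,1,\omega$ in the upper half-space model. Put
$$u_z=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad u^-_z=\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$
Among the products of the reflections in the three vertical faces are the reflections in all lines of the equilateral tiling of $\C$. So, as Jungreis observed, $R^+$ contains a lattice of translations, namely
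$$T=\{u_z:z\in L\},\qquad L=\sqrt{-3}\,\Z[\omega]\supset3\Z .$$

A finite measure $\nu$ on $X$ lifts to the measure
$$\tilde\nu(E)=\int_X\#\{\gamma\in\Gamma:\gamma g\in E\}\,d\nu(\Gamma g)$$
on $G$. The next lemma is the main step. It is in the spirit of Sullivan's shadow estimates for conformal densities \cite{Su}, with invariance under $T$ in place of conformality.

\begin{lem}\label{count}
Let $\nu$ be a finite $T$-invariant measure on $X$ which vanishes on $\{\Gamma g:g\infty\in\Par\}$. Then $\tilde\nu\{g:g\infty\in Z\}=0$ for every Lebesgue null set $Z\subset\partial_\infty\Hy^3$.
\end{lem}

\begin{proof}
Let $o_s=(0,e^s)\in\Hy^3$ and $o=o_0$. Give the sphere at infinity the visual metric seen from $o$. Fix $\ell>0$, let $Q$ be the compact set $\{g:d(go,o)\le\ell\}$, and let $\lambda$ be the image of $\tilde\nu|_Q$ under $g\mapsto g\infty$. It suffices to show that $\lambda(Z)=0$.

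Let $\xi\notin\Par$. There are arbitrarily large $s$ such that the point $y$ at time $s$ on the ray from $o$ to $\xi$ lies over $M_0$. For such an $s$, put
$$E=\{g\in Q:g\infty\in B(\xi,e^{-s})\},\qquad W=\{g\in G:d(go_s,y)\le\ell+2\}.$$
Let $g\in E$. The rays from $go$ and from $o$ to $g\infty$ stay within $\ell$ of each other at equal times. At time $s$ the first is at $go_s$, and the second is within $e^{-s}\sinh s<1$ of $y$. Also $d(u_zo_s,o_s)\le1$ if $|z|\le e^s$. Consequently
$$Eu_z\subset W\qquad\text{for all }z\in L\text{ with }|z|\le e^s .$$
There are at least $ce^{2s}$ such $z$, with $c>0$ an absolute constant. Each of the sets $Eu_z$ has measure $\tilde\nu(E)$. No point lies in more than $b_1=\#(T\cap Q^{-1}Q)$ of them.

On the other hand, if $g$ and $\gamma g$ both lie in $W$, then $d(\gamma y,y)\le2\ell+4$. As $y$ lies over the compact set $M_0$, the number of such $\gamma\in\Gamma$ has a bound $b_2$ independent of $y$. So $\tilde\nu(W)\le b_2\|\nu\|$, and altogether $ce^{2s}\tilde\nu(E)\le b_1b_2\|\nu\|$. We have found a constant $C$ such that, for every $\xi\notin\Par$,
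\begin{equation}\label{shadow}
\lambda(B(\xi,\delta))\le C\delta^2\qquad\text{for some arbitrarily small }\delta .
\end{equation}

Let $O\supset Z$ be open. For each $\xi\in Z-\Par$, choose a disc $B(\xi,\delta)\subset O$ with $\delta<1$ satisfying \eqref{shadow}. By Vitali's covering lemma \cite[theorem 2.1]{Ma}, countably many of these discs $B(\xi_j,\delta_j)$ cover $Z-\Par$ while the discs $B(\xi_j,\delta_j/5)$ are disjoint. Since $\lambda(\Par)=0$, we get $\lambda(Z)\le C\sum\delta_j^2\le C'\operatorname{area}(O)$. The area of $O$ can be taken arbitrarily small.
\end{proof}

We also need a special case of Moore's theorem \cite{Mo}. We include the usual proof by Mautner's argument.

\begin{lem}\label{mautner}
A finite $T$-invariant measure on $X$ which is absolutely continuous is a multiple of $\Haar$.
\end{lem}

\begin{proof}
Let $h\in L^1(X)$ be the density, and put $N(g)=\|h(\,\cdot\,g)-h\|_1$. This function is continuous, symmetric and subadditive. So its zero set $H$ is a closed subgroup containing $T$, and $N$ is $H$-invariant on both sides. For positive $k\in6\Z$,
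$$u_k\,u^-_{1/k}\,u_{-k/2}=\begin{pmatrix}2&0\\1/k&1/2\end{pmatrix}\longrightarrow a:=\begin{pmatrix}2&0\\0&1/2\end{pmatrix}\qquad(k\to\infty).$$
Thus $N(a)=\lim N(u^-_{1/k})=0$. It follows that $N(u_z)=N(a^{-j}u_za^j)=N(u_{z/4^j})\to0$ as $j\to\infty$, and likewise $N(u^-_z)=0$. These elements generate $G$, so $h$ is constant.
\end{proof}

The following proposition is the consequence of Dani's theorem on which \cite{K} relies.

\begin{prop}\label{haar}
A measure $\nu$ as in lemma \ref{count} is a multiple of $\Haar$.
\end{prop}

\begin{proof}
Let $m$ be the multiple of $\Haar$ with the same mass as $\nu$, and let $A\cong\C^*$ be the diagonal subgroup. The fibre through $g$ of the smooth bundle $G\to\partial_\infty\Hy^3$, $g\mapsto g\infty$, is $\{gu_za:z\in\C,\ a\in A\}$. By Fubini's theorem, a Haar null set $Z\subset G$ meets almost every fibre in a null set. So, by lemma \ref{count}, for $\tilde\nu$-almost every $g$ we have $gu_za\notin Z$ for almost all $(z,a)$. Hence the average of $\nu u_za$ over any bounded open set of pairs $(z,a)$ is absolutely continuous.

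Let $\bar\nu$ be the average of $\nu u_z$ over the torus $\C/L$. It is invariant under all $u_z$. So is each $\bar\nu a$, because $A$ normalises the group of translations. The average of $\bar\nu a$ over a small neighbourhood of $1\in A$ is thus $T$-invariant and absolutely continuous. By lemma \ref{mautner} it equals $m$. Shrinking the neighbourhood gives $\bar\nu=m$.

Next, average $\nu u_z$ over a small disc about $0\in\C/L$. The result is $T$-invariant, since translations commute, and it is bounded by a multiple of $\bar\nu=m$. By lemma \ref{mautner} it equals $m$. Shrinking the disc gives $\nu=m$.
\end{proof}

\subsection{The uniqueness theorem}

We recall two classical facts about $n=3$. The dihedral angles of $\Delta_0$ are $\pi/3$, so the simplices $r\Delta_0$, $r\in R$, tile $\Hy^3$, and $R^+$ is a lattice. Moreover, $R^+$ lies in the discrete group $PGL_2(\Z[\omega])$, necessarily with finite index. Indeed, the reflections in the vertical faces are $z\mapsto\bar z$, $\omega^2\bar z$ and $1+\omega^4(\bar z-1)$, and the fourth is conjugate to them by the symmetry $z\mapsto1/(1-z)$ of $\Delta_0$.

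\begin{thm}\label{main}
Let $M$ be a compact manifold of dimension $n\ge3$ with hyperbolic interior $\Gamma\backslash\Hy^n$ of finite volume, and let $\mu$ be an efficient fundamental cycle. Then $\mu^+=\kappa\,\Haar+\alpha$, where $\kappa\ge0$ and $\alpha$ is a countable sum of atoms at simplices with all vertices in $\Par$.

If $\alpha\ne0$, then $n=3$, a conjugate of $\Gamma$ is commensurable with $PGL_2(\Z[\omega])$, and $M$ is Gieseking-like. If $\alpha=0$, then
$$\mu=\frac1{2V_n}(\Haar-r^*\Haar).$$
\end{thm}

\begin{proof}
By lemma \ref{refl}, the stabiliser of $\mu^+$ in $G$ contains $R^+$, and it is closed. For $n\ge4$, lemma \ref{dense} gives $\mu^+=\kappa\,\Haar$.

Let $n=3$ and $X_i=\{\Gamma g:gv_i\notin\Par\}$. Choose the coordinates above with $v_i=\infty$. Then $X_i$ is $T$-invariant, so $\mu^+|_{X_i}$ is a multiple of $\Haar$ by proposition \ref{haar}. Each $X_i$ has full Haar measure, so the four multiples agree. The complement of $\bigcup X_i$ consists of the simplices with all vertices in $\Par$, and is countable. This is the asserted decomposition.

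Suppose that $\Gamma g$ is an atom. All points of its $R^+$-orbit have the same mass, so the orbit is finite. Hence $R^+\cap g^{-1}\Gamma g$ has finite index in $R^+$. Being a lattice, it also has finite index in $g^{-1}\Gamma g$. So $g^{-1}\Gamma g$ is commensurable with $PGL_2(\Z[\omega])$, and the two groups have the same parabolic fixed points. These include $\infty$ and every $p/q$ with $p,q\in\Z[\omega]$, $q\neq0$, which is fixed by $\left(\begin{smallmatrix}1-pq&p^2\\-q^2&1+pq\end{smallmatrix}\right)$. Thus $M$ is Gieseking-like.

If $\alpha=0$, lemma \ref{refl} gives $\kappa=1/2V_n$ and $\mu^-=\kappa\,r^*\Haar$.
\end{proof}

\section{Cycles crossing geodesic hypersurfaces}

For a closed totally geodesic hypersurface $F\subset M^\circ$, let $S_F\subset SS_n$ be the open set of simplices whose lifts have vertices strictly on both sides of some lift of $F$. The next result is \cite[theorem 5.3]{K}. It allows $M$ to be Gieseking-like.

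\begin{thm}\label{cross}
Every efficient fundamental cycle satisfies $\mu^+(S_F)>0$.
\end{thm}

\begin{proof}
The set $S_F\cap X$ is open and nonempty, so we are done if $\kappa>0$. Otherwise $n=3$, and $\mu^+$ has an atom $\Gamma g$. By lemma \ref{refl}, and because $\mu$ is alternating, every tile $gr\Delta_0$ with $r\in R$ is an atom of $\mu^+$ when suitably ordered. In particular its vertices lie in $\Par$. A lift $\tilde F$ of $F$ meets one of these tiles. Since $F$ is compact, no ray in $\tilde F$ ends in $\Par$, so no vertex of this tile lies on $\partial_\infty\tilde F$. By convexity, the tile has vertices on both sides of $\tilde F$.
\end{proof}

\section{Manifolds with geodesic boundary}

Let $W$ be a compact $n$-manifold whose boundary components are divided into two sets $\partial_0W$ and $\partial_1W\ne\emptyset$. Assume that $W-\partial_0W$ is hyperbolic of finite volume, with cusps at $\partial_0W$ and totally geodesic boundary $\partial_1W$. We follow the doubling argument of \cite{J} and \cite{K}.

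\begin{cor}\label{bdry}
$\|W,\partial W\|>\Vol(W)/V_n$.
\end{cor}

\begin{proof}
Let $M$ be the double of $W$ along $F=\partial_1W$, and let $\tau$ exchange its halves. Suppose that the inequality fails, and take relative fundamental cycles $y_k$ of $W$ with $\|y_k\|\to\|W,\partial W\|$. Then $z_k=y_k-\tau y_k$ are relative fundamental cycles of $M$ with $\|z_k\|\to\simvol$.

Each simplex of $z_k$ lies in one half of $M$, and remains there when pushed along a thin collar of $\partial M$. So no lift of $F$ strictly separates its lifted vertices. The associated minimizing sequence therefore avoids the open set $S_F$. Any accumulation point contradicts theorem \ref{cross}.
\end{proof}

\begin{thm}\label{glue}
Let $W_1,\dots,W_l$ be manifolds as above. Let $M$ be obtained by identifying all components of $\bigsqcup\partial_1W_i$ in pairs, by orientation-reversing isometries. Then
$$\simvol<\sum_i\|W_i,\partial W_i\|.$$
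\end{thm}

\begin{proof}
The interior of $M$ is complete hyperbolic, so $\simvol=\sum\Vol(W_i)/V_n$. Apply corollary \ref{bdry}.
\end{proof}

\noindent{\em Remark.} This contains theorem 6.3 as stated in the introduction of \cite{K}. A variant in which some geodesic boundary is left unglued is also asserted there. The argument given for it applies the Gromov--Thurston theorem to $M$, which requires that no such boundary remain, and we make no claim about that variant.

\section{Laminations}

Let $\F$ be a codimension 1 lamination of $M$ which is transverse to $\partial M$ or has the boundary components as leaves. Let $\tilde\F$ be its lift to the universal cover.

\begin{df}
A singular simplex is \emph{transverse} to $\F$ if, up to a homeomorphism of $\Delta^n$, there is an affine function $h$ on $\Delta^n$ such that each leaf of $\tilde\F$ pulls back, under a lift of the simplex, to a level set of $h$ or to the empty set. The norm $\simvol_\F$ is the infimum of the norms of relative fundamental cycles made of transverse simplices. The lamination is \emph{asymptotically separated} if some leaf of $\tilde\F$ separates two half-spaces of $\Hy^n$.
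\end{df}

That a leaf is not met at two different levels is the no back-tracking condition of \cite{Ca}, which is implicit in \cite{K}. The following is \cite[theorem 7.5]{K}, and we use the same configuration of three leaves.

\begin{thm}\label{lam}
Let $M$ be as in theorem \ref{main}. If $n=3$, assume that no conjugate of $\Gamma$ is commensurable with $PGL_2(\Z[\omega])$. If $\F$ is asymptotically separated, then $\simvol<\simvol_\F$.
\end{thm}

\begin{proof}
Let the leaf $\Lambda$ separate the half-spaces $H$ and $H'$. Choose disjoint half-spaces $B_0,B_1,B_2$. The pairs of fixed points of loxodromic elements of $\Gamma$ are dense in $\partial_\infty\Hy^n\times\partial_\infty\Hy^n$. Taking high powers, we find $\gamma_i\in\Gamma$ with $\gamma_i(\Hy^n-H')\subset B_i$. Then $\Lambda_i=\gamma_i\Lambda$ separates $D_i=\gamma_iH$ from the other two $D_j$, since these lie in $\gamma_iH'$.

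A lifted transverse simplex cannot have three vertices $p_0,p_1,p_2$ such that each $\Lambda_i$ separates $p_i$ from the other two. Indeed, if $h$ takes the middle one of its three values at $p_i$, then no level set of $h$ separates $p_i$ from both of the others.

Choose $\xi_i\notin\Par$ in the interior of $\partial_\infty D_i$. In the ball model, only finitely many of our horoballs exceed any given Euclidean diameter. So $\xi_i$ has an open neighbourhood $O_i\subset\overline{\Hy^n}$ such that $D_i$ contains $O_i\cap\Hy^n$ and all horoballs meeting $O_i$. Such a horoball, together with the adjacent component of $\partial\tilde M$, is connected and misses the three leaves. Hence a point which the push along the collar takes into $O_i$ lies on the same side of each $\Lambda_j$ as $D_i$.

Let $S\subset SS_n$ be the open set of simplices having a lift with a vertex in each $O_i$. If $\simvol_\F=\simvol$, there are transverse relative fundamental cycles $z_k$ with $\|z_k\|\to\simvol$. By the above, the associated minimizing sequence avoids $S$, so some efficient fundamental cycle vanishes on $S$. But $G$ acts transitively on triples of distinct ideal points, so $\Haar(S\cap X)>0$. This contradicts theorem \ref{main}.
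\end{proof}

\end{document}
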